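\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\L{{\cal L}}\def\H{{\cal H}}\def\M{{\cal M}}\def\G{{\cal G}}\def\A{{\cal A}}\def\U{{\cal U}}
\def\W{{\bf W}}\def\u{{\bf u}}\def\w{{\bf w}}\def\Sd{{\bf S}_d}
\def\l{\lambda}\def\p{\partial}\def\i{{\rm i}}\def\eps{\varepsilon}
\def\Re{{\rm Re}\,}\def\Hom{{\rm Hom}}

\begin{document}
\title{Fuchsian systems of Hurwitz Frobenius manifolds:\\ solutions and monodromy groups for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} A Hurwitz Frobenius manifold carries a family of Fuchsian systems with a complex parameter $q$. Korotkin and Shramchenko solved the system with $q=-1/2$ and found its monodromy group. We give a fundamental solution and determine the differential Galois group for every $q$ and every Hurwitz space. For rational $q$ we determine the monodromy group up to finite index on all non-polynomial spaces of dimension at least four: if $q\notin\frac12+\Z$, it is always arithmetic. The thin cases in lower dimension are listed. We also classify the algebraic solutions, and show that the corresponding solution of the Schlesinger equations has transcendence degree $g(g+1)/2$ in genus $g$.

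\tableofcontents

\section{Introduction}

The solutions of a Fuchsian system
\begin{equation}\label{intro}
\frac{\p\Phi}{\p\l}=\sum_{j=1}^N\frac{A_j}{\l-\l_j}\,\Phi
\end{equation}
branch at the points $\l_j$, and their branching is recorded by the monodromy group. The Zariski closure of this group is the differential Galois group, which governs the algebraic relations between solutions. Deformations of the $A_j$ which preserve the monodromy are described by the Schlesinger equations.

A semisimple Frobenius manifold of dimension $N$ gives an isomonodromic family of such systems for each $q\in\C$ \cite{D1}. The $\l_j$ are the canonical coordinates and $A_j=-E_j(V+q)$, where $E_j$ is the $j$th diagonal matrix unit and $V$ is a skew-symmetric matrix built from the rotation coefficients. We consider the Hurwitz spaces $\H_{g,d}(k_1,\dots,k_m)$ of functions $f$ of degree $d$, with poles of orders $k_1,\dots,k_m$, on surfaces of genus $g$. The spaces with $g=0$, $m=1$ are called {\it polynomial}.

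For these manifolds Korotkin and Shramchenko \cite{KS} constructed a fundamental solution with $q=-1/2$, described its monodromy group, and wrote down solutions for the other negative half-integers. They left open the completion of their solutions at Dubrovin's value $q=1/2$. They also suggested that their solutions of (\ref{intro}) and of the Schlesinger equations are algebraic.

For general $q$ the solutions of (\ref{intro}) correspond to Dubrovin's twisted periods. Their monodromy is expressed through the Stokes matrix in \cite{D2} (see also \cite{BJL,CM}), and the Stokes matrices of Hurwitz spaces were computed in \cite{Sh}. Twisted periods of Hurwitz spaces are treated in \cite[Appendix A]{BM} by means of the primitive forms of \cite{Mi}. For $q=1/2$ the solutions correspond to flat coordinates of the intersection form, for which formulas are given in \cite{Ro,Re}. Thus the use of integrals of powers of $f$ and the general shape of the monodromy matrices are not new. Our aim is to include all resonant values of $q$ and to identify the groups which these matrices generate.

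The first result (Theorem \ref{Tsol}) is a fundamental solution for every $q$. If $q\ne1/2$, its columns are the convergent integrals
$$
\int(\l-f(P))^{1/2-q}\,W(P,P_j),\qquad j=1,\dots,N,
$$
where $W$ is the canonical bidifferential and $P_j$ are the critical points of $f$. The contours end over $\l$ if $\Re q\le1/2$, and over $\infty$ if $\Re q\geq 1/2$. At $q=1/2$ one needs $g$ logarithmic integrals. Completeness follows from a bilinear relation, without degenerating the covering.

The second result (Theorems \ref{Thalf} and \ref{Tgal}) is the differential Galois group for every $q$. For half-integer $q$ we find the monodromy group itself. At $q=1/2$ it involves a two-step nilpotent group.

The third and main result (Theorem \ref{Tar}) concerns the remaining rational $q$. On every non-polynomial Hurwitz space the monodromy group is arithmetic, apart from listed values of $q$ on the two spaces $\H_{0,2}(1,1)$ and $\H_{1,2}(2)$, where it is thin. The closest results are those of Venkataramana \cite{V1,V2} and Menet and Nguyen \cite{MN} on braid monodromy of cyclic coverings of the line. When $g=0$ or $d=2$, our groups give subgroups of the groups studied there. We follow Venkataramana's strategy of producing unipotent radicals, but here the genus is arbitrary, only the point $\l$ moves, and no relation between $d$ and the denominator of $q$ is needed. We do not decide arithmeticity for polynomial spaces.

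Finally, we answer both algebraicity questions of \cite{KS}. Corollary \ref{Calg} lists the cases in which $\Phi$ is algebraic in $\l$. By Theorem \ref{Ttr}, the solution of the Schlesinger equations is algebraic exactly when $g=0$.

Section \ref{S2} fixes the notation. The solutions are constructed in Section \ref{S3}, their monodromy is studied in Section \ref{S4}, and algebraicity in Section \ref{S5}. The determinant of the solution and the arithmetic groups of rank one are treated in the two appendices.

\section{The Fuchsian system of a Hurwitz Frobenius manifold}\label{S2}

Let $\L$ be a compact Riemann surface of genus $g$, and $f$ a meromorphic function of degree $d\ge2$ with poles $\infty_1,\dots,\infty_m$ of orders $k_1,\dots,k_m$. We assume that $df$ has simple zeros $P_1,\dots,P_N$, where $N=2g+d+m-2$, and that the values $\l_j=f(P_j)$ are distinct. Fix local parameters $x_j=\sqrt{f-\l_j}$.

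A Lagrangian subspace $\Lambda\subset H_1(\L,\C)$ is {\it admissible} if no nonzero holomorphic differential has zero periods on $\Lambda$. The span of the $a$-cycles of a canonical basis is an example. For admissible $\Lambda$ there is a unique symmetric bidifferential $W(P,Q)$ with a double pole of biresidue $1$ on the diagonal and zero periods on $\Lambda$ \cite[\S\S3.1, 3.3]{KS}. Put
$$
W_j(P)=\frac{W(P,Q)}{dx_j(Q)}\Big|_{Q=P_j},\qquad \W=(W_1,\dots,W_N)^T,\qquad
\Gamma_{jk}=\frac12\,\frac{W_j}{dx_k}\Big|_{P_k}\quad(j\ne k).
$$
The only pole of $W_j$ is at $P_j$, where $W_j=(x_j^{-2}+O(1))dx_j$. When the $\l_j$ vary, $\Lambda$ is transported flatly. The Rauch formulas then give, at fixed $f(P)$,
\begin{equation}\label{rauch}
\p_{\l_k}W_j=\Gamma_{jk}W_k,\qquad j\ne k .
\end{equation}
Let $U={\rm diag}(\l_1,\dots,\l_N)$, $V_{jk}=(\l_k-\l_j)\Gamma_{jk}$ and $V_{jj}=0$. The Fuchsian system and its deformation equations take the form \cite[\S2]{KS}
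\begin{gather}
(\l-U)\,\p_\l\phi=-(V+q)\phi,\label{ls}\\
\p_{\l_k}\phi_j=\Gamma_{jk}\phi_k\quad(j\neq k),\qquad \Big(\p_\l+\sum_k\p_{\l_k}\Big)\phi=0.\label{def}
\end{gather}
Throughout we write
$$
\nu=\tfrac12-q,\qquad t=e^{2\pi\i\nu}=-e^{-2\pi\i q}.
$$
Since $V^T=-V$, differentiation shows that if $\phi$ and $\psi$ solve (\ref{ls}) with parameters $q$ and $1-q$, then
\begin{equation}\label{pair}
\psi^T(\l-U)\phi\quad\text{does not depend on }\l .
\end{equation}
So the monodromy representations for $q$ and $1-q$ are dual to each other.

\section{Solution of the Fuchsian system for arbitrary $q$}\label{S3}

\subsection{Preliminaries}

\begin{lemma}\label{Lu}
The vector function $\u=(f-U)\W/df$ vanishes at the poles of $f$, and
\begin{equation}\label{du}
d\u=-(V+\tfrac12)\W .
\end{equation}
\end{lemma}
{\it Proof.} The first claim holds because $f/df$ vanishes at the poles. The singular parts of $u_j$ are $V_{jk}/x_k$ at $P_k$ for $k\ne j$, and $1/(2x_j)$ at $P_j$. Hence $du_j+\sum_kV_{jk}W_k+\frac12W_j$ is holomorphic. Its periods on $\Lambda$ vanish, so it is zero. $\Box$

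\begin{lemma}\label{Lspec}
The matrix $V$ is diagonalizable. Its eigenvalues are $\pm1/2$, each taken $g+m-1$ times, and $a/k_s-1/2$ for $1\le a<k_s$, $1\le s\le m$.
\end{lemma}
{\it Proof.} Near $\infty_s$ write $\W=\sum_{a\ge1}\w_{s,a}z^{a-1}dz$ with $z=f^{-1/k_s}$. Comparing coefficients in (\ref{du}) gives $V\w_{s,a}=(a/k_s-1/2)\w_{s,a}$ for $a\le k_s$. By Lemma \ref{Lu}, the periods of $\W$ and the integrals $\int_{\infty_1}^{\infty_s}\W$ lie in $\ker(V+1/2)$. For a cycle $\gamma$ from a fixed basis of $\Lambda$,
$$(V+\tfrac12)\oint_\gamma f\W=\oint_\gamma\u\,df=\oint_\gamma f\W .$$
The residue theorem for $f\W$ gives $\sum_s\w_{s,k_s}=0$. Therefore the vectors found span at most $g+m-1$ dimensions for each eigenvalue $\pm1/2$, and at most $d-m$ for the others. These bounds add up to $N$, so it suffices to show that the vectors span $\C^N$.

Suppose that a row vector $c$ annihilates them. Then $c\W=d\varphi$, where $\varphi$ has at most simple poles at the $P_j$ and vanishes at each $\infty_s$ to order $k_s+1$. The differential $\varphi\,df$ is holomorphic, and $\oint_\gamma\varphi\,df=-\oint_\gamma f\,d\varphi=0$ on $\Lambda$. Thus $\varphi=0$ and $c=0$. $\Box$

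\subsection{Construction of a fundamental solution}

Join $\l$ to $\infty$ by simple polygonal arcs $\ell_0,\ell_1,\dots,\ell_N$, disjoint except at their ends and leaving $\l$ in counterclockwise order. We require $\l_j$ to be an interior point of a straight piece of $\ell_j$, renumbering the branch points if necessary. Fix a branch of $\log(\l-z)$ on $\C\setminus\ell_0$.

The point $\l_j$ divides $\ell_j$ into a finite and an infinite part. Let $\Delta_j$ and $\nabla_j$ be the lifts of these parts which pass through $P_j$, oriented so that $\Delta_j\circ\nabla_j=1$. Thus $\Delta_j$ joins two points of $f^{-1}(\l)$, and both ends of $\nabla_j$ lie over $\infty$. The $\Delta_j$ form a basis of $H_1(\L\setminus f^{-1}(\infty);f^{-1}(\l))$. The differential $(\l-f)^\nu\W$ has no residue at $P_j$, so in integrals the contours may bypass $P_j$ on either side. Define matrices $\Phi^\pm_\nu$ by their columns:
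$$
\Phi^+_{\nu,j}=\int_{\Delta_j}(\l-f)^\nu\,\W\quad(\Re\nu>-1),\qquad
\Phi^-_{\nu,j}=\int_{\nabla_j}(\l-f)^\nu\,\W\quad(\Re\nu<1/\max k_s).
$$
Up to a change of basis, $\Phi^+_1$ is the solution of \cite{KS}.

\begin{proposition}\label{Psol}
Let $\sigma$ be a contour over $\C\setminus\ell_0$ which is closed, or has both ends over $\l$, or has both ends over $\infty$. Then $\phi=\int_\sigma(\l-f)^\nu\W$ satisfies (\ref{ls}), (\ref{def}) for all $\nu$ in the first case, and in the half-planes indicated above in the other two.
\end{proposition}
{\it Proof.} By analyticity in $\nu$ we may assume $\Re\nu>1$ in the second case and $\Re\nu<0$ in the third. Then no boundary terms arise, and (\ref{du}) gives
$$
(\l-U)\p_\l\phi=\nu\phi+\nu\int_\sigma(\l-f)^{\nu-1}\u\,df=\nu\phi+\int_\sigma(\l-f)^\nu d\u=-(V+q)\phi .
$$
The first equation in (\ref{def}) follows from (\ref{rauch}). The second expresses the invariance of $\phi$ when the same constant is added to $f$ and $\l$. $\Box$

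\begin{theorem}\label{Tsol}
(a) Let $q\ne1/2$. Then $\Phi^+_\nu$ is a fundamental solution of (\ref{ls}), (\ref{def}) if $\Re q\le1/2$, and $\Phi^-_\nu$ is one if $\Re q\ge1/2$. For $\Re\nu\ge0$,
\begin{equation}\label{bil}
(\Phi^-_{-\nu})^T\,(\l-U)\,\Phi^+_\nu=-4\pi\i\,\nu\,I .
\end{equation}
(b) Let $q=1/2$. Complete a basis $a_1,\dots,a_g$ of $\Lambda$ by $b_1,\dots,b_g$ to a basis of $H_1(\L,\C)$, with representatives over $\C\setminus\ell_0$. Let $f^{-1}(\l)=\{\l^{(1)},\dots,\l^{(d)}\}$. A fundamental solution is formed by
$$
\oint_{a_i}\log(\l-f)\,\W,\qquad\oint_{b_i}\W,\qquad\int_{\l^{(1)}}^{\l^{(j)}}\W,\qquad\int_{\infty_1}^{\infty_s}\W,
$$
where $1\le i\le g$, $2\le j\le d$ and $2\le s\le m$.
\end{theorem}
{\it Proof.} (a) It suffices to prove (\ref{bil}), and by analyticity we may take $\nu>1$. By (\ref{pair}), the $(j,k)$ entry of the left side can be computed as $\l$ tends to $\l_k$ along $\ell_k$. Put $\eps=\l-\l_k$, and let $e_k$ be the $k$th unit vector. Near $P_k$ we have $\l-f=\eps-x_k^2$ and $\W=(e_kx_k^{-2}+O(1))dx_k$. Substituting $x_k=\sqrt\eps\,y$ on $\Delta_k$ and $x_k=\i\sqrt\eps\,y$ on $\nabla_k$, we obtain beta integrals:
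\begin{align}
\Phi^+_{\nu,k}&=\eps^{\nu-1/2}\Big(-2\sqrt\pi\,\frac{\Gamma(\nu+1)}{\Gamma(\nu+1/2)}\,e_k+O(\eps)\Big),\label{loc}\\
\Phi^-_{-\nu,k}&=\eps^{-\nu-1/2}\Big(2\i\sqrt\pi\,\frac{\Gamma(\nu+1/2)}{\Gamma(\nu)}\,e_k+O(\eps)\Big).\nonumber
\end{align}
For $j\ne k$ the column $\Phi^-_{-\nu,j}$ stays bounded, because $f(\nabla_j)$ avoids $\l_k$. The limit is therefore $-4\pi\i\nu\,\delta_{jk}$.

(b) The last three families are solutions by Proposition \ref{Psol}. Since $\oint_{a_i}\W=0$, the first consists of the limits of $\nu^{-1}\oint_{a_i}(\l-f)^\nu\W$ as $\nu\to0$.

Suppose that a row vector $c$ annihilates these $N$ vectors at some $\l$. Then $c\W=d\varphi$, where $\varphi$ has at most simple poles at the $P_j$, vanishes on $f^{-1}(\infty)$, and takes a single value $\varphi_0$ on $f^{-1}(\l)$. The differential $\varphi\,df/(\l-f)$ has at most simple poles at the $\l^{(j)}$, all with residue $-\varphi_0$, and no other poles. So $\varphi_0=0$ and the differential is holomorphic. Its $a_i$-period is $\oint_{a_i}\log(\l-f)\,d\varphi=0$. Hence $\varphi=0$ and $c=0$. $\Box$

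\medskip
The nonzero constant in the determinant formula of \cite{KS} can also be evaluated; see Appendix \ref{AA}.

\section{Monodromy group of the Fuchsian system}\label{S4}

\subsection{Monodromy matrices}

The boundary $\alpha_j=\p\Delta_j\in\Z^{f^{-1}(\l)}=\Z^d$ is a root of $A_{d-1}$. Define an $N\times N$ matrix $G=G(t)$ by
$$
G_{jj}=1+t,\qquad G_{jk}=t\,(\alpha_j,\alpha_k)\quad(j<k),\qquad G_{jk}=(\alpha_j,\alpha_k)\quad(j>k).
$$
Let $\gamma_j$ be the loop which follows $\ell_j$ and encircles $\l_j$ counterclockwise. The next statement is the form taken here by the general formulas of \cite{D2}.

\begin{proposition}\label{Pmon}
Continuation along $\gamma_j$ takes $\Phi^+_\nu$ to $\Phi^+_\nu M_j$, where $M_j=I-E_jG$.
\end{proposition}
{\it Proof.} The $j$th column is $(\l-\l_j)^{\nu-1/2}$ times a function holomorphic at $\l_j$, so it is multiplied by $-t$. Let $k\ne j$. The finite part of $\ell_k$ is dragged into an arc which, just before reaching $\l$, turns counterclockwise towards $\ell_j$ and then runs through $\gamma_j$. The lift of $\gamma_j$ starting at the end of $\Delta_j$ is $-\Delta_j$, the lift starting at its beginning is $\Delta_j$, and the other lifts contribute nothing. Hence $-(\alpha_j,\alpha_k)\Delta_j$ is added to $\Delta_k$. The turn crosses $\ell_0$ exactly when $j<k$, and in that case the integrand on the added contour gains the factor $t$. $\Box$

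\medskip
We denote the monodromy group by $\M$. By (\ref{pair}) it is enough to study $\Re q\le1/2$, which we assume for the rest of this section. For $q\neq1/2$, the group $\M$ is then generated by the $M_j$.

Two connected simple coverings of a disc are topologically equivalent if they have the same degree, number of branch points and cycle type on the boundary \cite[Theorem A]{MP}. Let $\beta_1,\dots,\beta_{d-1}$ be the simple roots of $A_{d-1}$. We may therefore choose the arcs and orientations so that $\alpha_1,\dots,\alpha_N$ has the following {\it normal form}.
\begin{itemize}
\item First come $g+m-1$ {\it pairs} of equal roots. These are $\beta_i,\beta_i$ for $i=k_1,\,k_1+k_2,\dots,\,k_1+\dots+k_{m-1}$, and $g$ pairs $\beta_1,\beta_1$.
\item Then come the $\beta_i$ with the other indices $i$, once each and in increasing order. They form $m$ mutually orthogonal {\it chains} of types $A_{k_s-1}$.
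\end{itemize}
A pair does not contribute to the boundary monodromy, so it may also be placed elsewhere in the sequence. Pairs are absent only for polynomial spaces.

\subsection{Half-integer values of $q$}

\begin{theorem}\label{Thalf}
(a) If $q\in\frac12+\Z$ and $q\ne1/2$, then $\M\simeq\Z^{(2g+m-1)(d-1)}\rtimes\Sd$. Its Zariski closure is $\C^{(2g+m-1)(d-1)}\rtimes\Sd$.

(b) If $q=1/2$, then $\M={\cal N}\rtimes\Sd$, where the Zariski closure of ${\cal N}$ is unipotent of dimension $g(d-1)+g(g-1)/2$. If $\Lambda$ is spanned by integral cycles, ${\cal N}$ is a central extension of $\Z^{g(d-1)}$ by $\Z^{g(g-1)/2}$.
\end{theorem}
{\it Proof.} (a) This is the argument of \cite{KS}. Here $t=1$, and $M_j$ is the reflection $R_{\Delta_j}$ for the form $(\p x,\p y)$. Choose $d-1$ of the $\Delta_j$ whose boundaries are the simple roots, and identify them with those roots. Their reflections generate $\Sd$. The other $\Delta_j$ have the form $\beta_i+\rho_j$, where the $\rho_j$ are a basis of $H_1(\L\setminus f^{-1}(\infty),\Z)$. For a root $\alpha$, the product $R_\alpha R_{\alpha+\rho}$ is $x\mapsto x-(\alpha,\p x)\rho$. Since $\Sd$ is transitive on roots, the kernel of $\M\to\Sd$ is ${\cal Q}\otimes H_1(\L\setminus f^{-1}(\infty),\Z)$, where ${\cal Q}$ is the root lattice.

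(b) By (\ref{pair}), $\langle\phi,\psi\rangle=\frac12\phi^T(\l-U)\psi$ is an invariant nondegenerate symmetric form on solutions. The local exponents at $\l_j$ are $-1/2,0,\dots,0$. By (\ref{loc}), which remains valid at $\nu=0$, the solution $\delta_j=\int_{\Delta_j}\W$ has exponent $-1/2$ and $\langle\delta_j,\delta_j\rangle=2$. Thus $\gamma_j$ acts as the reflection in $\delta_j$, and Proposition \ref{Pmon} gives $\langle\delta_j,\delta_k\rangle=(\alpha_j,\alpha_k)$.

As in (a), $d-1$ of the $\delta_j$ are simple roots and the others are $\beta_i+\rho_j$. Now the $\rho_j$ generate the group $\Pi$ of periods of $\W$. By Theorem \ref{Tsol}(b), $\Pi$ spans a space of dimension $g$. This space is isotropic and orthogonal to ${\cal Q}$. Writing $(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y$, we have
$$
R_\alpha R_{\alpha+\rho}=\exp(\alpha\wedge\rho),\qquad[\alpha\wedge\rho,\alpha'\wedge\rho']=-(\alpha,\alpha')\,\rho\wedge\rho',
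$$
and $\rho\wedge\rho'$ commutes with all these operators. So $\M={\cal N}\rtimes\Sd$, where ${\cal N}$ is generated by the $\exp(\alpha\wedge\rho_j)$. The Lie algebra of its closure is spanned by ${\cal Q}\wedge\Pi$ and $\Pi\wedge\Pi$.

For integral $\Lambda$, the group $\Pi\simeq\Z^g$ is a lattice in its span. Then ${\cal N}$ lies in $\exp({\cal Q}\wedge\Pi+\frac12\Pi\wedge\Pi)$, projects onto ${\cal Q}\wedge\Pi$, and contains $\exp(2\,\Pi\wedge\Pi)$. $\Box$

\subsection{The differential Galois group}

Now let $t\ne1$. If $N=1$, the solution is $(\l-\l_1)^{-q}$, so we assume $N\ge2$. Put
$$K=\ker G,\qquad Y=\C^N/K,\qquad r=\dim Y.$$
The space $K$ consists of the fixed vectors of $\M$. Let $\M_Y$ be the image of $\M$ in $GL(Y)$. For rational $q$, we denote by $p$ the denominator of $q$ and by $n$ the order of $t$.

\begin{lemma}\label{Lirr}
Every proper $\M$-invariant subspace of $\C^N$ lies in $K$; in particular $Y$ is irreducible. The dimension of $K$ is the number of indices $s$ with $t^{k_s}=1$.
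\end{lemma}
{\it Proof.} Join $j$ and $k$ if $(\alpha_j,\alpha_k)\neq0$. This graph is connected, since $\L$ is connected. If an invariant subspace contains $x$ with $(Gx)_j\ne0$, it contains $e_j$. It then contains the neighbours of $e_j$, and so all the $e_k$.

As $G$ depends only on $t$, we may assume $\Re\nu>1$. Then $K$ is the space of single-valued solutions. The local exponents are $0$ and $-q$, so these solutions are polynomials $\sum c_i\l^i$. Their coefficients satisfy $(V+q+i)c_i=(i+1)Uc_{i+1}$. By Lemma \ref{Lspec}, $V+q+i$ is singular for at most one $i\geq0$, and the dimension of its kernel is the stated number. A vector of this kernel determines the lower coefficients uniquely. $\Box$

\medskip
For $|t|=1$ the matrix $H=t^{-1/2}G$ is Hermitian, and $M_j^*HM_j=H$ by direct multiplication. Two of its diagonal blocks will be used:
\begin{equation}\label{blocks}
\begin{array}{l}
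\text{the block of a pair has determinant }4\cos^2\pi\nu-4<0;\\
\text{the block of a chain $A_{k-1}$ has eigenvalues }2\cos\pi\nu+2\cos(\pi a/k),\quad 1\le a<k .
\end{array}
\end{equation}

\begin{theorem}\label{Tgal}
Let $N\ge2$ and $q\notin\frac12+\Z$. The Zariski closure of $\M$ is $\G=\Hom(Y,K)\rtimes\G_Y$, where $\G_Y$ is
\begin{itemize}
\item[(a)] $Sp(Y)$, if $q\in\Z$;
\item[(b)] finite, if the space is polynomial, $q\in\Q\setminus\Z$ and $(d-2)(p-2)\le4$;
\item[(c)] $\{A\in GL(Y):(\det A)^p=1\}$, in the other cases with $q\in\Q$;
\item[(d)] $GL(Y)$, if $q\notin\Q$.
\end{itemize}
\end{theorem}
The finite groups in (b) are classical \cite{Co,Mc}. The use of pseudo-reflections below follows Katz, who treats $\ell$-adic analogues of these families in \cite{K2}.

\medskip\noindent
{\it Proof.} Let $\G_Y$ be the closure of $\M_Y$. It is irreducible, hence reductive. The kernel of $\G\to\G_Y$ is a $\G_Y$-stable subspace of $\Hom(Y,K)$, so it equals $\Hom(Y,K')$ for some $K'\subset K$. Then $\G_Y$ acts on $\C^N/K'$, and $K/K'$ has an invariant complement. Lemma \ref{Lirr} forces $K'=K$.

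If $r=1$, then there are no pairs, $d=3$ and $t^3=1$, which falls under (b). Let $r\ge2$, and let $\mathfrak g$ be the Lie algebra of $\G_Y$.

Suppose first that $\mathfrak g$ is not scalar, as is the case for $t=-1$. We claim that it contains a nilpotent operator of rank one. For $t=-1$ take $M_j-1$. Otherwise some $M_j$ does not centralize $\mathfrak g$, by Schur's lemma. The operator ${\rm Ad}\,M_j$ has three distinct eigenvalues $1$, $-t$, $-t^{-1}$, and its eigenvectors for the last two are nilpotent of rank one.

By Clifford's theorem, $Y$ is a sum of conjugate irreducible $\mathfrak g$-modules. The nilpotent operator is nonzero on exactly one of them. So the summands are pairwise non-isomorphic and have dimension at least two. Each meets the fixed hyperplane of every $M_j$, and is therefore preserved by $M_j$. Hence $\mathfrak g$ is irreducible.

We now apply \cite[Theorem 1.4]{K1}: an irreducible semisimple linear Lie algebra normalized by a pseudo-reflection $R$ is $\mathfrak{sl}$ if $\det R\ne\pm1$, and is $\mathfrak{sl}$ or $\mathfrak{sp}$ if $\det R=1$. Here $\det M_j=e^{-2\pi\i q}$, and for $t=-1$ the skew form $G$ is invariant. This gives the groups in (a), (c) and (d).

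If $\mathfrak g$ is scalar, then $\G_Y$ is finite modulo scalars. Since $M_j$ has the eigenvalue $1$ on $Y$, it has finite order. So the determinant has finite image, $\G_Y$ is finite, and $n\geq3$.

It remains to decide when $\M_Y$ is finite. Its matrices have entries in $\Z[t]$, and an invariant Hermitian form on $Y$ is unique up to a factor. Thus $\M_Y$ is finite if and only if $H$ is semidefinite for all Galois conjugates of $t$. By (\ref{blocks}), this means that there are no pairs and that $j/n\le1/d$ for all $j<n/2$ prime to $n$. The largest such $j$ is $(n-1)/2$, $n/2-1$ or $n/2-2$, according as $n$ is odd, divisible by $4$, or $2$ modulo $4$. As $d\ge3$, only $n=3,4,6,10$ are possible, with $d\le3,4,6,3$ respectively. The corresponding values of $p$ are $6,4,3,5$, which gives (b). $\Box$

\subsection{Arithmeticity}

Let $q$ be rational and $t\ne1$. In this subsection and in Appendix \ref{AB}, the spaces $K$ and $Y$ are taken over $\Q(t)$. Put $F=\Q(t+t^{-1})$ and $h(x,y)=\bar x^TGy$. The form $h$ is skew-symmetric if $t=-1$; otherwise $h/(1+t)$ is Hermitian. Let
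$$
\A=\{A\in GL_N(\Z[t]):\ A\text{ preserves }h\text{ and is the identity on }K\},
$$
and let $\A_Y$ be the group of isometries of the image of $\Z[t]^N$ in $Y$. We call $\M\subset\A$ {\it arithmetic} if its index is finite, and {\it thin} otherwise.

\begin{theorem}\label{Tar}
Let the Hurwitz space be non-polynomial, and let $q\in\Q$, $q\notin\frac12+\Z$. Then $\M$ is arithmetic, except in the following cases, where it is thin:
\begin{itemize}
\item[(i)] the space is $\H_{0,2}(1,1)$ and $p\notin\{1,3,4,6\}$;
\item[(ii)] the space is $\H_{1,2}(2)$ and $p\in\{3,4,6\}$.
\end{itemize}
In particular, $\M$ is arithmetic whenever $N\ge4$.
\end{theorem}

We use two results on lattices.
\begin{itemize}
\item (Tits, Vaserstein, Raghunathan, Venkataramana; see \cite[\S2]{V2}.) Let ${\bf G}$ be an absolutely almost simple group over a number field $F$, whose ranks at the infinite places have sum at least two. Suppose that a subgroup of ${\bf G}({\cal O}_F)$ contains subgroups of finite index in the integral points of the unipotent radicals of two opposite proper parabolic $F$-subgroups. Then it has finite index in ${\bf G}({\cal O}_F)$.
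\item (Margulis \cite[Chapter IX, \S6]{Ma}.) An irreducible lattice of real rank at least two has vanishing $H^1$ in every finite-dimensional complex representation. Hence these representations are completely reducible.
\end{itemize}

\noindent{\it Proof.} {\it Step 1: unipotent elements.} Call $v$ a {\it vanishing vector} if it lies in the $\M$-orbit of some $e_j$. For such $v$ the reflection $R_v(y)=y-h(v,y)v$ belongs to $\M$.

Take the normal form, so that $\alpha_1=\alpha_2$, and put $c=e_1-e_2$ and $T=M_2M_1$. From the definition of $G$ we find, for $k\ge3$,
\begin{equation}\label{cT}
\begin{gathered}
h(e_1,c)=h(e_2,c)=1-t,\qquad h(e_k,c)=h(c,c)=0,\\
Tc=t\,c,\qquad Te_k=e_k-t(\alpha_1,\alpha_k)\,c .
\end{gathered}
\end{equation}
So $c$ is a nonzero isotropic vector of $Y$, and $c^\perp$ is spanned by $c,e_3,\dots,e_N$. If $G'$ is the block of $G$ with indices $k\geq3$, then $r=2+{\rm rank}\,G'$.

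For each $k\ge3$ there is a vanishing vector $e_k+a_kc$ with $a_k\ne0$. If $(\alpha_1,\alpha_k)\ne0$, take $Te_k$. The identity
\begin{equation}\label{prop}
R_{e_k}^{-1}R_{e_k+a_kc}(y)=y-a_k\,h(e_k,y)\,c,\qquad y\in c^\perp,
\end{equation}
with $y=e_l$ passes this property from $k$ to any neighbour $l\ge3$. Since the graph of Lemma \ref{Lirr} is connected, all $k\geq 3$ are reached.

Suppose $r\ge3$. Let $\U_c$ be the group of isometries of $Y$ which fix $c$ and act trivially on $c^\perp/c$. It is the unipotent radical of a parabolic subgroup. It is a Heisenberg group, and restriction to $c^\perp$ identifies its abelianization with the dual of $c^\perp/c$. By (\ref{prop}), the image of $\M_Y\cap\U_c$ in this dual contains the functionals $a_kh(e_k,\cdot)$, which span it over $\Q(t)$. By (\ref{cT}), conjugation by $T$ multiplies functionals by $t$. So the image is a $\Z[t]$-lattice of full rank. Taking commutators, we see that $\M_Y\cap\U_c$ has finite index in $\A_Y\cap\U_c$.

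The same is true for $c'=M_1c$, by conjugation. Since $h(c,c')=(1-t)^2\ne0$, the stabilizers of the lines through $c$ and $c'$ are opposite parabolic subgroups.

{\it Step 2: higher rank.} Let ${\bf G}$ be $Sp(Y)$ or $SU(Y)$, a group over $F$. Its integral points are commensurable with $\A_Y$. If $t=-1$, its rank is $r/2$. If $t\neq-1$, its rank is positive at every infinite place, and $r\geq3$ is equivalent to $N\geq3$. If moreover $F=\Q$, that is, $n\in\{3,4,6\}$, the rank is at least two exactly when the block of $H$ corresponding to $G'$ is indefinite. By (\ref{blocks}), this happens when there is a second pair or some $k_s>n$.

Step 1 and the first cited result now show that $\M_Y$ has finite index in $\A_Y$, except possibly in these cases:
\begin{itemize}
\item[(R1)] $t=-1$ and $r=2$;
\item[(R2)] $n\in\{3,4,6\}$, $g+m=2$ and all $k_s\le n$;
\item[(R3)] $N=2$ and $F\ne\Q$.
\end{itemize}

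{\it Step 3: the kernel of $\M\to\M_Y$.} By Burnside's theorem and the relation $(1-M_j)^2=(1+t)(1-M_j)$, the $\Q$-span of $\M_Y$ is ${\rm End}_{\Q(t)}Y$. Hence the $\Q$-span of the kernel is $\Hom(Y,K')$ for a subspace $K'\subset K$. If $\M_Y$ has finite index in $\A_Y$, it remains only to prove $K'=K$. Now $\M_Y$ acts on $\Q(t)^N/K'$. In higher rank this action is completely reducible by Margulis' theorem, and Lemma \ref{Lirr} gives $K'=K$.

The cases (R1)--(R3) are settled in Appendix \ref{AB}. $\Box$

\section{Action of the braid group and algebraicity}\label{S5}

The solutions of (\ref{ls}) are all algebraic in $\l$ exactly when $\M$ is finite. In Theorem \ref{Tgal}(b), Lemma \ref{Lirr} shows that $K\neq0$ exactly when $(d-2)(p-2)=4$. Theorems \ref{Thalf} and \ref{Tgal}, together with the case $N=1$, thus give the following.

\begin{corollary}\label{Calg}
All solutions of (\ref{ls}) are algebraic in $\l$ if and only if $g=0$ and either $q=1/2$, or $m=1$, $q\in\Q$ and $0\le(d-2)(p-2)<4$.
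\end{corollary}

We turn to the dependence of the coefficients on the branch points. The case $\H_{1,2}(2)$ of the next theorem is the known transcendence of the Chazy solutions \cite{D1,Mz}.

\begin{theorem}\label{Ttr}
For every admissible $\Lambda$, the field generated by the $\Gamma_{jk}$ over $\C(\l_1,\dots,\l_N)$ has transcendence degree $g(g+1)/2$. In particular, the solution $A_j=-E_j(V+q)$ of the Schlesinger equations is algebraic if and only if $g=0$.
\end{theorem}
{\it Proof.} Let $\mathbb F$ be the field of algebraic functions of $\l_1,\dots,\l_N$. The covering and the points $P_j$ are defined over $\mathbb F$. Choose over $\mathbb F$ a basis $v_1,\dots,v_g$ of holomorphic differentials and a symmetric bidifferential $W^0$ with the same singularity as $W$. Then
$$W(P,Q)=W^0(P,Q)+\sum_{i,l}C_{il}\,v_i(P)v_l(Q),\qquad C=C^T,$$
and the $\Gamma_{jk}$ are affine functions of $C$ over $\mathbb F$.

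These functions determine $C$. Indeed, suppose $\sum C_{il}v_i(P_j)v_l(P_k)=0$ for all $j\ne k$. For each $j$, the differential $\sum C_{il}v_i(P_j)v_l$ has $N-1>2g-2$ zeros, so it vanishes. Varying $j$ gives $C=0$. Thus $\mathbb F(\Gamma_{jk})=\mathbb F(C_{il})$. We must show that the $C_{il}$, $i\le l$, are algebraically independent over $\mathbb F$ when $g\geq1$.

Suppose $R(C)=0$ for a nonzero polynomial $R$ over $\mathbb F$. Fix a generic configuration of branch points, and consider the loops along which the covering and all the algebraic functions involved return to their initial branches. They define a subgroup $B$ of finite index in the pure braid group. Continuation along $b\in B$ replaces $\Lambda$ by $b\Lambda$. Hence $R(C(b\Lambda))=0$ whenever $b\Lambda$ is admissible.

The image of $B$ in $Sp(2g,\C)$ is Zariski dense. To see this, place the $g$ pairs of the normal form next to another copy of $\beta_1$, obtaining $2g+1$ consecutive equal roots. The corresponding cycles $\Delta_j-\Delta_{j+1}$ form a chain of $2g$ curves, which is a basis of $H_1(\L,\C)$. Twisting $\l_j$ around $\l_{j+1}$ induces a power of the Dehn twist along the $j$th curve. So the closure of the image contains the $2g$ transvections along these curves. They generate a dense subgroup, by Theorem \ref{Tgal}(a) for polynomials of degree $2g+1$.

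It follows that $B\Lambda$ is Zariski dense in the Lagrangian Grassmannian. On the other hand, the rational map $\Lambda\mapsto C(\Lambda)$ is dominant. Indeed, let $w$ be the column of normalized holomorphic differentials and $\mathbb B$ the period matrix for a canonical basis. The Lagrangian subspace spanned by $b+Da$, with $D=D^T$, changes the $a$-normalized bidifferential by $-2\pi\i\,w^T(P)(\mathbb B+D)^{-1}w(Q)$ \cite[\S3.3]{KS}. Therefore $R$ vanishes identically at the chosen configuration, a contradiction. $\Box$

\section{Concluding remarks}

\begin{itemize}
\item The expectation of algebraicity in \cite{KS} was based on the finiteness of the braid group orbit of the monodromy matrices. The obstruction is the resonance between the eigenvalues $\pm1/2$ of $V$. For $q\neq1/2$ the monodromy matrices do not depend on $\Lambda$, whereas $V$ does, and the orbit of $\Lambda$ is infinite when $g\geq1$.

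\item For polynomial spaces, $\M$ is the image of the braid group on $d$ strands in the reduced Burau representation at $t$. Theorem \ref{Tgal} gives its closure, but our proof of arithmeticity needs a pair and does not apply. Both arithmetic and thin groups occur there \cite{Mc,V1,MN}, and we do not classify them.

\item Theorem \ref{Tar} does not give the index of $\M$ in $\A$. It would be interesting to describe $\M$ by congruence conditions.
\end{itemize}

\appendix
\section{The determinant of the solution}\label{AA}

The following formula is of the type found by Okubo \cite{Ok} and Varchenko \cite{Va}.

\begin{proposition}
Let the $\ell_j$ be rays, and let $\mu_1,\dots,\mu_N$ be the eigenvalues listed in Lemma \ref{Lspec}. Up to a sign fixed by the orientations,
$$
\det\Phi^+_\nu=(2\sqrt\pi)^N\prod_{j=1}^N\frac{\Gamma(\nu+1)}{\Gamma(\nu+\frac12-\mu_j)}\,(\l-\l_j)^{\nu-1/2}.
$$
\end{proposition}
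{\it Proof.} Let $D(\nu)$ be the ratio of the two sides at fixed $\l$. From $\p_\l\Phi^+_{\nu+1}=(\nu+1)\Phi^+_\nu$ and (\ref{ls}) we get
$$(\nu+1)(\l-U)\Phi_\nu^+=(\nu+\tfrac12-V)\Phi^+_{\nu+1}.$$
Hence $D(\nu+1)=D(\nu)$. The substitution $x_k=\sqrt{\l-\l_k}\,y$, $-1\le y\le1$, parametrizes all of $\Delta_k$. As $\nu\to+\infty$ it gives
$$\Phi^+_{\nu,k}=(\l-\l_k)^{\nu-1/2}\big(-2\sqrt{\pi\nu}\,e_k+O(\nu^{-1/2})\big).$$
Since $\sum\mu_j=0$, Stirling's formula shows that $D(\nu)\to\pm1$. So $D=\pm1$. $\Box$

\section{Monodromy groups of rank one}\label{AB}

Here we finish the proof of Theorem \ref{Tar}. In case (R1), the operators $M_1$ and $M_2$ act on $Y$ in the basis $e_1,e_2$ by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$.
These generate a subgroup of finite index in $SL_2(\Z)$, so $\M_Y$ has finite index in $\A_Y$. In case (R2) we may assume $t=e^{-2\pi\i/n}$, after complex conjugation.

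We need the following facts from \cite{DM,Mo}. Give $r+2$ points of the sphere weights $\theta_i\in(0,1)$ with sum $2$. The locally finite homology of the associated rank one local system has dimension $r$, and an arc joining two of the points has nonzero class. The pure braids act on it through a subgroup of $PU(1,r-1)$. For $\theta_i+\theta_j<1$ put $\kappa_{ij}=(1-\theta_i-\theta_j)^{-1}$.
\begin{itemize}
\item The subgroup is a lattice if each $\kappa_{ij}$ is an integer, half-integers being also allowed within one set of points of equal weight \cite{Mo}.
\item If all $\kappa_{ij}$ are integers, the ball is the universal orbifold covering of the moduli space of stable configurations \cite[\S\S10, 11]{DM}. The lattice is then the quotient of $\pi_1(M_{0,r+2})$ by the relations $\gamma_{ij}^{\kappa_{ij}}=1$, where $\gamma_{ij}$ is the loop around the collision of the points $i$ and $j$.
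\end{itemize}

\subsection{Case (R2) in genus zero}\label{B1}

Here $f$ is a Laurent polynomial, and $\l-f={\rm const}\cdot z^{-k_2}\prod_{i=1}^d(z-z_i)$. The local system of $(\l-f)^\nu$ has weights $1/n$ at the $z_i$, $1-k_2/n$ at $0$, and $1-k_1/n$ at $\infty$. Omitting zero weights leaves $r+2$ points, by Lemma \ref{Lirr}.

The weights lie in $\frac1n\Z$. So $\kappa_{ij}$ is an integer unless $n=6$ and $\theta_i=\theta_j=1/6$, when it equals $3/2$. The braid monodromy group is therefore a lattice. The arcs $\Delta_j$ define a nonzero equivariant map from $\C^N$ to the twisted homology. By Lemma \ref{Lirr} and equality of dimensions, it identifies this homology with $Y\otimes\C$.

It remains to compare the two groups. The polynomials $z^{k_2}(\l-f)$ with fixed extreme coefficients form an affine space $\C^{d-1}$. Its discriminant hypersurface ${\cal D}$ has the equation $\prod(\l-\l_j)=0$, which is monic in $\l$. Our $\l$-line meets ${\cal D}$ in $N$ distinct points. By the Zariski--van Kampen theorem, the $\gamma_j$ generate $\pi_1(\C^{d-1}\setminus{\cal D})$.

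Rescaling $z$ makes $\C^*\times(\C^{d-1}\setminus{\cal D})$ a finite covering of the space of $d$ distinct points in $\C^*$, and the factor $\C^*$ acts on homology by scalars. So $\M_Y$ is projectively commensurable with the braid monodromy group. Being a lattice in the unitary group, it has finite index in the discrete group $\A_Y$.

\subsection{Case (R2) in genus one, $d\ge3$}

The normal form is $\beta_1,\beta_1,\beta_1,\beta_2,\dots,\beta_{d-1}$, and $N=d+1$. It suffices to find a basis of $Y$ whose reflections lie in $\M_Y$ and whose Gram matrix is one of those treated in \ref{B1}.

If $d=n$, then $r=d$. Deleting $e_3$ leaves the normal form of $\H_{0,d}(1,d-1)$, whose matrix is nondegenerate. This gives the required basis.

Let $d<n$, so that $n=6$ or $(n,d)=(4,3)$, and $r=N$. In Step 1 we can take $a_4=t$, and (\ref{prop}) shows that all the $a_k$ can be chosen to be units. So for every $x\in\sum_{k\ge3}\Z[t]e_k$ there is $\tau\in\M\cap\U_c$ acting on $c^\perp$ by $y\mapsto y+h(x,y)c$. For $k\ge3$,
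$$
h(e_k,\tau e_1)=h(e_k,\tau e_2)=h(e_k,e_1)+t^{-1}(1-t)\,h(e_k,x).
$$
Replacing $e_1,e_2$ by $\tau e_1,\tau e_2$ thus changes the column $(h(e_k,e_1))_{k\ge3}=(2,-1,0,\dots,0)^T$ by an arbitrary element of $(1-t)G'\,\Z[t]^{d-1}$.

If $n=6$, then $1-t$ is a root of unity. Subtracting the first column of $G'$ gives $(1-t,0,\dots,0)^T$. Multiplying both new vectors by $-(1-t)^{-1}$ does not alter their reflections, and gives $(-1,0,\dots,0)^T$. This is the Gram matrix of $\H_{0,d+1}(1,d)$.

If $(n,d)=(4,3)$, then $\det G'=t$ is a unit and $1-t$ divides $2$. So we can obtain the column $(0,-1)^T$, which gives the Gram matrix of $\H_{0,4}(3,1)$.

\subsection{The kernel in cases (R1) and (R2)}

We prove that $K'=K$ in Step 3. Here $F=\Q$ and there is exactly one pair. For each $s$ with $t^{k_s}=1$, let $Z_s$ be the span of the $s$th chain. By Lemma \ref{Lirr}, the radical of $h$ on $Z_s$ is spanned by one vector $\rho_s$. Its first and last coordinates are nonzero, as the block is tridiagonal.

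We have $h(e_1,\rho_s)=h(e_2,\rho_s)\ne0$. In genus zero this holds because the pair is adjacent only to one end of the chain. In genus one, $h(e_1-e_3,\rho_s)$ is $t-1$ times the first coordinate of $\rho_s$, and $h(e_3,\rho_s)=0$. By (\ref{cT}) we can therefore write
$$\rho_s=b_sc+\xi_s,\qquad b_s\ne0,\quad \xi_s\in K.$$
The $\xi_s$ are independent, so they form a basis of $K$.

Let $C_s$ be the product of the reflections of the chain, in decreasing order. On $Z_s$ it is the monodromy of a large loop for polynomials of degree $k_s$. By Lemma \ref{Lspec} its eigenvalues there are the distinct numbers $te^{-2\pi\i a/k_s}$, so $C_s^{k_s}$ is the identity on $Z_s$. Consequently
$$C_s^{k_s}y=y+a\,h(\rho_s,y)\rho_s$$
for some $a$. If $a=0$, averaging a vector $y$ with $h(\rho_s,y)\neq0$ over the powers of $C_s$ would give a $C_s$-fixed vector in $y+Z_s$. Such a vector is fixed by each reflection of the chain, hence orthogonal to $\rho_s$. This is a contradiction, so $a\ne0$.

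The operator $T$ is a nontrivial Jordan block with eigenvalue $t$ on the span of $e_1,e_2$, and is the identity on its orthogonal complement. Hence $T^ny=y+a'h(c,y)c$ with $a'\ne0$. On $Y$, both $C_s^{k_s}$ and $T^n$ are isometric transvections along $c$, and these form a one-dimensional $\Q$-space. So some product of nonzero powers of the two is trivial on $Y$. It has the form $y\mapsto y+a''h(c,y)\xi_s$ with $a''\ne0$. Thus $\xi_s\in K'$ for all $s$.

\subsection{The thin cases}

Case (R3) is case (i) of the theorem. Pass to the Galois conjugate with $-t=e^{2\pi\i/p}$. Normalized to determinant one, $M_1$, $M_2$ and $T$ have traces $2\cos(\pi/p)$, $2\cos(\pi/p)$ and $-2$. These traces determine an irreducible pair up to conjugacy. So $\M$ is projectively the triangle group $(p,p,\infty)$, which is discrete in $PU(1,1)$. But the transvections along $c$ in $\A$ form a group of rank $[F:\Q]\ge2$ inside a real one-parameter group. No subgroup of finite index in $\A$ is discrete there, so $\M$ is thin.

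The only remaining case of (R2) is $g=1$, $d=2$, which is case (ii). The cycles $\Delta_j$ are odd under the elliptic involution. They descend to twisted arcs on the sphere with weights
$$\tfrac12,\quad\tfrac12,\quad\tfrac12,\quad\tfrac1n,\quad\tfrac12-\tfrac1n\qquad\text{at}\qquad\l_1,\quad\l_2,\quad\l_3,\quad\l,\quad\infty.$$
As in \ref{B1}, they identify $Y\otimes\C$ with the twisted homology. For $i\le3$ we have $\kappa_{i4}=2n/(n-2)$ and $\kappa_{i5}=n$, and $\kappa_{45}=2$. All of these are integers.

Projectively, $\M$ is the image of the kernel of the map $\pi_1(M_{0,5})\to\pi_1(M_{0,4})$ which forgets $\l$. (Forgetful maps between such ball quotients are studied in \cite{De}.) This map kills the loops $\gamma_{i4}$ and $\gamma_{45}$, and sends the $\gamma_{i5}$ to loops around the three punctures of $M_{0,4}$. So the quotient of the Deligne--Mostow lattice by $\M$ is the triangle group $(n,n,n)$, which is infinite for $n\geq 3$. Hence $\M$ is not a lattice, whereas $\A$ is one. This completes the proof of Theorem \ref{Tar}. $\Box$

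\end{document}
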